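\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\As}{\mathbf{A}}
\newcommand{\Ds}{\mathbf{D}}
\newcommand{\Ns}{\mathbf{N}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Ts}{\mathbf{T}}
\newcommand{\Xs}{\mathbf{X}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\CD}{\mathfrak{CD}}
\newcommand{\Dyn}{\mathrm{Dyn}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Gradings in arbitrary characteristic]{Gradings on $D_4$ and the other classical simple Lie algebras in arbitrary characteristic}
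\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify group gradings on the simple Lie algebra of type $D_4$ over an algebraically closed field of characteristic $2$, and Type III gradings on all forms of $D_4$ over an arbitrary field of characteristic different from $2$. The first result is an instance of a lifting theorem valid for all classical simple Lie algebras and all primes. This theorem also yields the fine gradings on $E_6$, $E_7$ and $E_8$ over any algebraically closed field, solving a problem of Draper and Elduque.
\end{abstract}

\maketitle

\section{Introduction}

Group gradings on a simple Lie algebra give rise to two classification problems: fine gradings up to equivalence, and gradings by a given group $G$ up to isomorphism. Over an algebraically closed field of characteristic different from $2$, both are solved for all Dynkin types except $E_6$, $E_7$ and $E_8$ (see \cite{BK10,EKmon}). The last case to be settled was $D_4$, where Elduque and Kochetov \cite{EK15} found $17$ fine gradings ($14$ in characteristic $3$) and classified the gradings that involve triality, which they called \emph{Type III}. They later treated real closed fields \cite{EK18}. For the types $E$, the fine gradings are known in characteristic $0$ \cite{DV,Yu}, and their determination in prime characteristic is posed as an open problem in \cite{DE16}. Recently, Kochetov and Yadav \cite{KY} classified gradings by finite \emph{cyclic} groups for all types in all characteristics, extending an observation of Serre on Kac coordinates.

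Throughout, $\FF$ is the ground field. Except in Section~\ref{s:fields}, it is \emph{algebraically closed of characteristic $p>0$}, with $p=2$ allowed. The support of a grading on a finite-dimensional simple Lie algebra generates a finitely generated abelian group, so all our grading groups will be of this kind. The word \emph{classical} has its usual meaning in modular Lie theory and includes the exceptional types.

Our first aim is to remove the restriction on the characteristic in \cite{EK15}, and the method removes the restriction on the type as well. Let $\cL$ be a classical simple Lie algebra over $\FF$, and let $\frg$ be the simple Lie algebra in characteristic $0$ whose type is that of the group $\Aut(\cL)$. For every $G$, we imbed the set of isomorphism classes of $G$-gradings on $\cL$ in the corresponding set for $\frg$, and we determine the image (Theorem~\ref{th:lifting}). We then prove that \emph{the fine gradings on $\cL$ correspond bijectively to the fine gradings on $\frg$ whose universal group has no $p$-torsion}, with the same universal groups and Weyl groups (Theorem~\ref{th:fine}). In particular, the numbers of equivalence classes of fine gradings are as follows:
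\begin{equation}\label{eq:numbers}
\begin{array}{c|cccc}
 & p=2 & p=3 & p=5 & p\ge 7\\ \hline
D_4 & 2 & 14 & 17 & 17\\
E_6 & 3 & 10 & 14 & 14\\
E_7 & 2 & 12 & 14 & 14\\
E_8 & 4 & 11 & 13 & 14
\end{array}
\end{equation}
The last three entries of the first row are those of \cite{EK15}. For $D_4$ in characteristic $2$, we also list all $G$-gradings up to isomorphism (Theorem~\ref{th:D4}).

Our second aim is to remove the hypothesis of algebraic closure from the classification of Type III gradings. Over any field of characteristic different from $2$ and $3$, we parametrize them by an element of $\FF^\times/(\FF^\times)^3$ together with a graded Cayley algebra or a graded central simple algebra of degree $3$ from an explicit list (Theorem~\ref{th:fields}). In characteristic $3$ there are no such gradings \cite{EK15}.

Two problems are left open. For the types $E$ and odd $p$, we only reduce the classification of $G$-gradings up to isomorphism to characteristic $0$, where it is not yet known (see \cite{DEK}). Also, over fields that are not algebraically closed we do not treat the gradings on $D_4$ of Types I and II. For trivial $G$ this would amount to classifying all forms of $D_4$.

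Lifting through Witt vectors is a known technique for finite subgroups of order prime to $p$: see Larsen's appendix to \cite{GR}, and also \cite{ADL,BCT}. Here we have to allow tori, infinitesimal subgroupschemes and outer automorphisms. For fine gradings there is a further issue: a grading that cannot be refined in characteristic $p$ might acquire a refinement after lifting. Proposition~\ref{pr:maximal} shows that this does not happen.

The paper is organized as follows. Section~\ref{s:prelim} collects the background. The lifting theorem is proved in Section~\ref{s:lifting} and applied to fine gradings in Section~\ref{s:fine}. Section~\ref{s:char2} deals with the isomorphism problem in characteristic $2$. Section~\ref{s:fields}, which does not use lifting, is devoted to Type III gradings over arbitrary fields.

\section{Preliminaries}\label{s:prelim}

\subsection{Gradings and diagonalizable group schemes}

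We refer to \cite[Chapter 1]{EKmon} for this subsection. A $G$-grading $\Gamma$ on a finite-dimensional algebra $\cU$ amounts to a homomorphism $\eta_\Gamma\colon G^D\to\AAut(\cU)$, where $G^D$ is the diagonalizable group scheme with character group $G$. Isomorphism of gradings corresponds to conjugacy under $\Aut(\cU)$. A homomorphism $\alpha\colon G\to G'$ induces a $G'$-grading ${}^\alpha\Gamma$, given by $\eta_\Gamma\circ\alpha^D$. The group scheme $\AAut^G(\cU)$ of degree-preserving automorphisms is the centralizer of $\eta_\Gamma$.

We call $\Gamma$ \emph{faithful} if its support generates $G$, that is, if $\eta_\Gamma$ is a closed imbedding. For a faithful $U$-grading $\Gamma$, the following are equivalent:
\begin{itemize}
\item $\Gamma$ is fine, with universal group $U$;
\item $\eta_\Gamma(U^D)$ is a maximal diagonalizable subgroupscheme;
\item whenever $\Gamma\cong{}^\alpha\Delta$ with $\Delta$ faithful, $\alpha$ is an isomorphism.
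\end{itemize}
Fine gradings will always be realized over their universal groups. Two of them, $\Gamma$ and $\Gamma'$, are equivalent if and only if $\Gamma'\cong{}^\alpha\Gamma$ for some isomorphism $\alpha$. The \emph{Weyl group} of $\Gamma$ is $W(\Gamma)=\{\alpha\in\Aut(U)\mid{}^\alpha\Gamma\cong\Gamma\}$.

\subsection{Classical simple Lie algebras}

Take the $\ZZ$-span of a Chevalley basis of a complex simple Lie algebra of type $X$, extend scalars to $\FF$, and factor out the center. We exclude $A_1$ and the types with two root lengths if $p=2$, and $G_2$ if $p=3$. The result is the \emph{classical simple Lie algebra} $\cL$ of type $X$. For example, if $X=D_4$ and $p=2$ then $\dim\cL=26$. Set $X^*=X$, with the following exceptions:
\[
\begin{array}{c|cccc}
(X,p) & (A_2,3) & (A_3,2) & (D_4,2) & (D_n,2),\ n\ge5\\ \hline
X^* & G_2 & C_3 & F_4 & C_n
\end{array}
\]
Let $\As^\circ$ be the adjoint Chevalley group scheme over $\ZZ$ of type $X^*$, with split maximal torus $\Ts$, and let
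\[
\As=\As^\circ\rtimes\Aut(\Dyn)
\]
be its extension by the constant group of diagram automorphisms. The group $\Aut(\cL)$ was determined by Steinberg \cite{St61}, and the scheme $\AAut(\cL)$ is smooth in all cases \cite{KY}. Together, these results say that
\[
\AAut(\cL)\cong\As_\FF.
\]
We fix such an isomorphism, and also a closed imbedding $\As\subset\mathbf{GL}_m$ over $\ZZ$.

\subsection{Schemes of homomorphisms}

We will use the following results of Grothendieck \cite[Exp.~XI, 4.2 and 5.1--5.3]{SGA3}, which hold for any smooth affine group scheme in place of $\As$.
\begin{enumerate}
\item[(S1)] The functor sending a commutative ring $R$ to the set of homomorphisms $G^D_R\to\As_R$ is represented by a smooth scheme $\Xs_G$.
\item[(S2)] The morphism $\As\times\Xs_G\to\Xs_G\times\Xs_G$, $(a,\eta)\mapsto(a\eta a^{-1},\eta)$, is smooth.
\end{enumerate}
By (S2), the transporter between two elements of $\Xs_G(R)$ is smooth over $R$. In particular, so is the centralizer of one element. Also, over an algebraically closed field, the orbits of $\As$ in $\Xs_G$ are open.

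The next lemma is essentially contained in \cite[\S 2]{EK23}.

\begin{lemma}\label{lm:smooth}
Let $\Ds\subset\As_\FF$ be a diagonalizable subgroupscheme and let $\Ss$ be a maximal torus of its centralizer. Then $\Ds^\circ\subset\Ss$. Hence every grading on $\cL$ is induced from a grading by a group without $p$-torsion, and the universal group of a fine grading has no $p$-torsion.
\end{lemma}

\begin{proof}
The centralizer $\mathbf{Z}$ of $\Ds$ is smooth, and $\Ds^\circ$ is central in $\mathbf{Z}^\circ$. So $\Ds^\circ$ lies in the centralizer of $\Ss$ in $\mathbf{Z}^\circ$, which is the direct product of $\Ss$ and a unipotent group. The projection of $\Ds^\circ$ to the unipotent factor is trivial. Thus $\Ds\Ss$ is diagonalizable with identity component $\Ss$. It is therefore smooth, which means that its character group has no $p$-torsion.
\end{proof}

\subsection{Tame quasitori in characteristic $0$}

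Let $\KK$ be an algebraic closure of the field of fractions of the ring of Witt vectors of $\FF$, and let $R$ be the integral closure of that ring in $\KK$. Then $R$ is a henselian valuation ring with residue field $\FF$ and value group $\KK^\times/R^\times\cong\mathbb{Q}$. Reduction to $\FF$ will be denoted by a bar.

Let $\frg$ be the simple Lie algebra of type $X^*$ over $\KK$, so that $A:=\As(\KK)=\Aut(\frg)$. The classification of gradings on $\frg$ is the same as over $\mathbb{C}$ \cite{E14}. A \emph{quasitorus} of $A$ is a closed diagonalizable subgroup. We call a quasitorus $Q$ \emph{tame} if $p$ does not divide $|Q/Q^\circ|$, that is, if its character group has no $p$-torsion.

Results of the following kind are known in greater generality (see \cite[\S 3]{BCT} and the references there). We include the short proof.

\begin{lemma}\label{lm:components}
If $Q\subset A$ is a tame quasitorus, then $C_{A^\circ}(Q)$ is reductive and its component group has order prime to $p$.
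\end{lemma}

\begin{proof}
Write $Q=Q^\circ\times\langle s_1\rangle\times\cdots\times\langle s_k\rangle$, where the $s_i$ have order prime to $p$. The group $C_{A^\circ}(Q^\circ)$ is connected and reductive, and we take the fixed points of $s_1,\ldots,s_k$ in turn. For any algebraic group $Z$ with an automorphism $s$, the quotient $Z^s/(Z^\circ)^s$ imbeds in $Z/Z^\circ$. So it suffices to prove the following: if $Z$ is connected reductive and $s^n=1$, then $Z^s$ is reductive and $x^n\in(Z^s)^\circ$ for all $x\in Z^s$.

Lift $s$ to the central cover $Z_1\times Z_2$ of $Z$, where $Z_1$ is the simply connected cover of the derived group and $Z_2$ is the connected center. By \cite[Theorem 8.1]{St68}, $Z_1^s$ is connected and reductive, so $Z^s$ is reductive. Let $y$ be a preimage of $x$. The elements $s^i(y)$ differ by central factors, so they commute. Hence $y\,s(y)\cdots s^{n-1}(y)$ is an $s$-fixed preimage of $x^n$. Its first component lies in $Z_1^s$, and its second lies in the image of the norm map $Z_2\to Z_2^s$. Both of these groups are connected, so $x^n\in(Z^s)^\circ$.
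\end{proof}

\section{Lifting gradings to characteristic $0$}\label{s:lifting}

\subsection{Construction of the lifting}

Let $\Gamma$ be a $G$-grading on $\cL$. By (S1) and Hensel's lemma, there is $\eta\in\Xs_G(R)$ with $\bar\eta=\eta_\Gamma$. The homomorphism $\eta_\KK$ defines a $G$-grading on $\frg$, whose isomorphism class we denote by $\lambda(\Gamma)$.

This class depends only on the isomorphism class of $\Gamma$. Indeed, if $\eta,\eta'\in\Xs_G(R)$ have conjugate reductions, then their transporter is a smooth $R$-scheme with an $\FF$-point, so it has an $R$-point. Since $\eta\circ\alpha^D$ lifts $\bar\eta\circ\alpha^D$, we have
\begin{equation}\label{eq:functorial}
\lambda({}^\alpha\Gamma)={}^\alpha\lambda(\Gamma)\quad\text{for every homomorphism }\alpha\colon G\to G'.
\end{equation}

The homomorphism $\eta$ grades the free $R$-modules $R^m$ and $\mathrm{Lie}(\As_R)$, and their homogeneous components are free because $R$ is local. Each of $\bar\eta$, $\eta$, $\eta_\KK$ is a closed imbedding if and only if the support of $R^m$ generates $G$. So $\Gamma$ is faithful if and only if $\lambda(\Gamma)$ is. From $\mathrm{Lie}(\As_R)$ we obtain
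\begin{equation}\label{eq:dimensions}
\dim_\FF\Der(\cL)_g=\dim_\KK\frg_g\quad\text{for all }g\in G.
\end{equation}

\subsection{Injectivity}

We show that homomorphisms conjugate over $\KK$ have reductions with a common degeneration. This use of the Cartan decomposition is familiar from geometric invariant theory; compare \cite{AHH}.

\begin{proposition}\label{pr:injective}
If $\eta,\eta'\in\Xs_G(R)$ are conjugate under $\As(\KK)$, then $\bar\eta$ and $\bar\eta'$ are conjugate under $\As(\FF)$.
\end{proposition}

\begin{proof}
Let $\eta'=a\eta a^{-1}$. The element $a$ is defined over a complete discretely valued subfield of $\KK$, with uniformizer $\pi$. The diagram automorphisms lie in $\As(\ZZ)$, so the Cartan decomposition \cite[4.4.3]{BT} gives $a=a_1\mu(\pi)a_2$, where $a_1,a_2\in\As(R)$ and $\mu$ is a cocharacter of $\Ts$. Replacing $\eta$ by $a_2\eta a_2^{-1}$ and $\eta'$ by $a_1^{-1}\eta'a_1$, we may assume $a=\mu(\pi)$.

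Regard $\eta$ and $\eta'$ as $m\times m$ matrices over the group ring $RG$. Decompose them as $\eta=\sum_i\eta_i$ and $\eta'=\sum_i\eta'_i$, where conjugation by $\mu(t)$ multiplies the $i$-th term by $t^i$. Then $\eta'_i=\pi^i\eta_i$, and all these matrices have entries in $RG$. Therefore,
\[
\bar\eta_i=0\ \text{ for }i<0,\qquad \bar\eta'_i=0\ \text{ for }i>0,\qquad \bar\eta_0=\bar\eta'_0.
\]
Thus $\mu(t)\bar\eta\mu(t)^{-1}=\sum_{i\ge0}t^i\bar\eta_i$ has entries in $\FF[t]G$. The equations saying that this matrix defines a homomorphism $G^D\to\As$ hold over $\FF[t,t^{-1}]$, hence over $\FF[t]$. We obtain a morphism from the affine line to $(\Xs_G)_\FF$ that sends $1$ to $\bar\eta$ and $0$ to $\bar\eta_0$. The orbits are open and the line is irreducible, so $\bar\eta$ is conjugate to $\bar\eta_0$. The same argument with $\mu^{-1}$ shows that $\bar\eta'$ is conjugate to $\bar\eta'_0=\bar\eta_0$.
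\end{proof}

\subsection{The image}

\begin{proposition}\label{pr:surjective}
If $G$ has no $p$-torsion, then every $\eta\in\Xs_G(\KK)$ is conjugate to an element of $\Xs_G(R)$.
\end{proposition}

\begin{proof}
Write $G^D_R=\Ss\times Y$, where $\Ss$ is a split torus and $Y$ is finite of order prime to $p$. Since $|Y|$ is invertible in $R$ and $R$ contains all roots of unity, $Y$ is a constant group.

In characteristic $0$, a finite abelian group of automorphisms of a connected reductive group stabilizes a maximal torus (\cite{BM}, \cite[II.5.16]{SS}). Apply this to $Y$ acting on the centralizer of $\eta(\Ss)$ in $A^\circ$. The resulting torus contains $\eta(\Ss)$ and is maximal in $A^\circ$. So, after conjugation, $\eta(\Ss)\subset\Ts_\KK$ and $\eta(Y)\subset\Ns(\KK)$, where $\Ns$ is the normalizer of $\Ts$ in $\As$. The restriction of $\eta$ to $\Ss$ is a homomorphism of split tori, so it is defined over $R$.

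We have $\Ns(\KK)=\Ts(\KK)\Ns(R)$. For $y\in Y$, write $\eta(y)=t_yn_y$ accordingly. The class $c_y$ of $t_y$ in $\Ts(\KK)/\Ts(R)$ is well defined, and $c_{yz}=c_y+y\cdot c_z$, where $Y$ acts by conjugation through $\eta$. Now $\Ts(\KK)/\Ts(R)$ is a vector space over $\mathbb{Q}$ and $Y$ is finite, so there is $t\in\Ts(\KK)$ whose class $c$ satisfies $c_y=c-y\cdot c$ for all $y$. Then $t^{-1}\eta(y)t\in\Ns(R)$ for all $y$, while the restriction of $\eta$ to $\Ss$ is unchanged by this conjugation. The two restrictions commute over $\KK$, hence over $R$. Thus $t^{-1}\eta t\in\Xs_G(R)$.
\end{proof}

Denote by $G_p$ the $p$-primary part of the torsion subgroup of $G$, and put $\widehat G=G^D(\KK)$.

\begin{theorem}\label{th:lifting}
Let $\cL$ be a classical simple Lie algebra over an algebraically closed field of characteristic $p>0$. For every $G$, the map $\lambda$ is an injection from the set of isomorphism classes of $G$-gradings on $\cL$ to that of $\frg$, and it satisfies \eqref{eq:functorial} and \eqref{eq:dimensions}. For a $G$-grading $\Delta$ on $\frg$, the following are equivalent:
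\begin{enumerate}
\item[(a)] the class of $\Delta$ is in the image of $\lambda$;
\item[(b)] $\Delta$ is induced from a grading by a group without $p$-torsion;
\item[(c)] the image of $\widehat G$ in $\Aut(\Dyn)$ has order prime to $p$, and the reductive Lie algebras $\frg_e$ and $\bigoplus_{g\in G_p}\frg_g$ have the same rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity is Proposition~\ref{pr:injective}. In view of \eqref{eq:functorial}, Lemma~\ref{lm:smooth} gives (a)$\Rightarrow$(b) and Proposition~\ref{pr:surjective} gives (b)$\Rightarrow$(a).

Write $\eta_\Delta(\widehat G)=PM$, where $P$ is a finite $p$-group and $M$ is the image of the group of characters of $G/G_p$. Then $M$ is tame, and the Lie algebras in (c) are those of $C_A(PM)$ and $C_A(M)$. Condition (b) says that $PM$ lies in a tame quasitorus $Q$. If this holds, then $P\subset Q^\circ$, so $P$ lies in a maximal torus of $C_A(M)$. That torus centralizes $PM$, and (c) follows.

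Conversely, assume (c). Then $P\subset A^\circ$, and a maximal torus $S$ of $C_A(PM)$ is also maximal in $C_A(M)$. The quasitorus $Q=SM$ is tame. The identity component of $C_{A^\circ}(Q)$ is $S$, because $C_A(M)^\circ$ is reductive. Since $P$ is a $p$-subgroup of $C_{A^\circ}(Q)$, Lemma~\ref{lm:components} forces $P\subset S$. Hence $PM\subset Q$.
\end{proof}

\section{Fine gradings up to equivalence}\label{s:fine}

\subsection{The lists in characteristic $0$}

The fine gradings on $F_4$ have universal groups $\ZZ^4$, $\ZZ\times\ZZ_2^3$, $\ZZ_2^5$ and $\ZZ_3^3$. The last one comes from a grading on the Albert algebra whose nonzero homogeneous elements are invertible, and its Weyl group is $\mathrm{SL}_3(3)$ \cite[Chapter 5]{EKmon}.

The fine gradings of Type III on $D_4$ have universal groups $\ZZ^2\times\ZZ_3$, $\ZZ_2^3\times\ZZ_3$ and $\ZZ_3^3$ \cite[Corollary 17]{EK15}. The second of them refines the grading induced by the $\ZZ_2^3$-grading on the Cayley algebra, whose nonzero homogeneous elements are also invertible.

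Each of $E_6$, $E_7$, $E_8$ has $14$ fine gradings (\cite{DV,Yu}; see \cite{DE14,DE16} for the lists and models). Their universal groups are shown in Table~\ref{tab:E}. The $\ZZ_3^3\times\ZZ_2$-grading on $E_6$ refines the grading induced by the above $\ZZ_3^3$-grading on the Albert algebra.

\begin{table}[ht]
\caption{Universal groups of the fine gradings in characteristic $0$, arranged by the primes dividing the order of the torsion subgroup.}\label{tab:E}
\small
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|c|c|c}
\text{primes} & E_6 & E_7 & E_8\\ \hline
\text{none} & \ZZ^6 & \ZZ^7 & \ZZ^8\\ \hline
2 & \ZZ^4\times\ZZ_2, & \ZZ^4\times\ZZ_2^2,\ \ZZ^3\times\ZZ_2^3, & \ZZ^4\times\ZZ_2^3,\ \ZZ^2\times\ZZ_2^5,\\
 & \ZZ^2\times\ZZ_2^3\text{ (twice)}, & \ZZ^2\times\ZZ_2^4,\ \ZZ\times\ZZ_2^6, & \ZZ\times\ZZ_2^7,\ \ZZ\times\ZZ_2^6,\\
 & \ZZ\times\ZZ_2^5,\ \ZZ\times\ZZ_2^4, & \ZZ\times\ZZ_2^5,\ \ZZ\times\ZZ_4^2\times\ZZ_2, & \ZZ\times\ZZ_4^3,\\
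 & \ZZ_2^7,\ \ZZ_2^6, & \ZZ_2^8,\ \ZZ_2^7,\ \ZZ_4\times\ZZ_2^5, & \ZZ_2^9,\ \ZZ_2^8,\\
 & \ZZ_4\times\ZZ_2^4,\ \ZZ_4^3 & \ZZ_4^2\times\ZZ_2^3,\ \ZZ_4^3\times\ZZ_2 & \ZZ_4\times\ZZ_2^6,\ \ZZ_4^3\times\ZZ_2^2\\ \hline
3 & \ZZ^2\times\ZZ_3^2,\ \ZZ_3^4 & \ZZ\times\ZZ_3^3 & \ZZ^2\times\ZZ_3^3,\ \ZZ_3^5\\ \hline
2,3 & \ZZ_3^2\times\ZZ_2^3,\ \ZZ_3^3\times\ZZ_2 & \ZZ_3^3\times\ZZ_2^2 & \ZZ_6^3\\ \hline
5 & & & \ZZ_5^3
\end{array}$
\end{table}

\subsection{Maximal tame quasitori}

\begin{proposition}\label{pr:maximal}
Let $Q$ be maximal among the tame quasitori of $A$. Then $C_A(Q)=Q$. In particular, $Q$ is maximal among all quasitori.
\end{proposition}

\begin{proof}
Put $C=C_A(Q)$. For any torus $S\subset C$, the quasitorus $QS$ is tame, so $S\subset Q$. As $C^\circ$ is reductive, this gives $C^\circ=Q^\circ$. If $x\in C$ has order prime to $p$ modulo $Q$, then $\langle Q,x\rangle$ is a tame quasitorus, so $x\in Q$. Hence $C/Q$ is a $p$-group and, by Lemma~\ref{lm:components}, $C\cap A^\circ\subset Q$.

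Suppose $C\ne Q$. Then $C/Q$ is a nontrivial $p$-group and a subquotient of $\Aut(\Dyn)\subset S_3$, so it has order $p$. Since $Q$ is central in $C$, the group $C$ is abelian, and hence a maximal quasitorus. Its image in $\Aut(\Dyn)$ is abelian of order divisible by $p$, so this order is exactly $p$. Therefore,
\[
Q=C\cap A^\circ\quad\text{and}\quad C\cong Q\times\ZZ_p.
\]
Moreover, $Q$ is not contained in a torus. Otherwise it would be a maximal torus, and a maximal torus is its own centralizer in $A$. Since $X^*$ is never $D_n$ with $n\ge4$ when $p=2$, three cases remain: $A_{n-1}$ or $E_6$ with $p=2$, and $D_4$ with $p=3$.

Let $X^*=A_{n-1}$ and $p=2$. Commutators of preimages in $\mathrm{SL}_n(\KK)$ define a bicharacter $\beta$ on $Q$ with values in the center of $\mathrm{SL}_n(\KK)$. It factors through $Q/Q^\circ$, so its values have odd order. An element of $C\setminus Q$ fixes $Q$ pointwise and induces inversion on that center, so $\beta=\beta^{-1}$. Hence $\beta=1$. The preimage of $Q$ is then simultaneously diagonalizable, so $Q$ lies in a torus, a contradiction.

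In the other two cases, the above lists show that the fine grading defined by $C$ has universal group $\ZZ_2^3\times\ZZ_3$ (for $D_4$) or $\ZZ_3^3\times\ZZ_2$ (for $E_6$). Let $\cU$ be the Cayley algebra or the Albert algebra, respectively. Then $A^\circ$ is the image in $\mathrm{PGL}(\cU)$ of the group of proper isometries of the quadratic norm, respectively of isometries of the cubic norm. Up to conjugation, $Q$ is the image of the group of automorphisms that defines the $\ZZ_2^3$-grading, respectively the $\ZZ_3^3$-grading, on $\cU$.

Pick a homogeneous $x\in\cU$ of norm $1$ and degree $g\ne e$. Let $f$ be left multiplication by $x$ in the Cayley case, and the Jordan operator $U_x$ in the Albert case. Then $f$ defines an element $[f]$ of $A^\circ$. The operator $f$ is homogeneous of degree $g$, respectively $g^2$, so $[f]$ centralizes $Q$. This degree is not $e$, whereas the elements of $Q$ are represented by operators of degree $e$. Thus $[f]\notin Q$, contradicting $Q=C\cap A^\circ$.
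\end{proof}

\subsection{Classification}

\begin{theorem}\label{th:fine}
Let $\cL$ be a classical simple Lie algebra over an algebraically closed field of characteristic $p>0$. Then $\lambda$ induces a bijection from the equivalence classes of fine gradings on $\cL$ onto the equivalence classes of those fine gradings on $\frg$ whose universal group has no $p$-torsion. Corresponding gradings have the same universal group $U$ and the same Weyl group in $\Aut(U)$. Moreover, $\AAut^U(\cL)=\eta_\Gamma(U^D)$ for every fine grading $\Gamma$ on $\cL$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a fine grading on $\cL$ with universal group $U$. By Lemma~\ref{lm:smooth}, $U$ has no $p$-torsion, so the faithful grading $\lambda(\Gamma)$ is defined by a tame quasitorus $Q$. Let $Q'\supset Q$ be another tame quasitorus, and let $\alpha$ be the restriction map on characters. By Theorem~\ref{th:lifting}, the grading defined by $Q'$ is $\lambda(\Gamma')$ for some faithful $\Gamma'$. Then $\lambda({}^\alpha\Gamma')=\lambda(\Gamma)$, so ${}^\alpha\Gamma'\cong\Gamma$. As $\Gamma$ is fine, $\alpha$ is an isomorphism, that is, $Q'=Q$. By Proposition~\ref{pr:maximal}, $\lambda(\Gamma)$ is fine with universal group $U$.

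Conversely, a fine grading on $\frg$ whose universal group has no $p$-torsion is $\lambda(\Gamma)$ for some faithful $\Gamma$. If $\Gamma\cong{}^\alpha\Gamma'$ with $\Gamma'$ faithful, then $\lambda(\Gamma)={}^\alpha\lambda(\Gamma')$, so $\alpha$ is an isomorphism. Hence $\Gamma$ is fine.

For an isomorphism $\alpha$, we have ${}^\alpha\Gamma\cong\Gamma'$ if and only if ${}^\alpha\lambda(\Gamma)=\lambda(\Gamma')$. This proves the assertions about equivalence and Weyl groups.

Finally, let $\eta\in\Xs_U(R)$ lift $\eta_\Gamma$. The centralizer of $\eta$ is smooth, so any of its $\FF$-points lifts to an $R$-point $z$. By Proposition~\ref{pr:maximal}, $z$ is a $\KK$-point of the closed subscheme $\eta(U^D)$ of $\As_R$, and hence an $R$-point of it. So the smooth schemes $\AAut^U(\cL)$ and $\eta_\Gamma(U^D)$ have the same $\FF$-points and therefore coincide.
\end{proof}

Regarding the last assertion, it was shown in \cite[\S 3]{EK23} that the index of one group in the other is a power of $p$.

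\begin{corollary}\label{cor:E}
Up to equivalence, the fine gradings on the simple Lie algebras of types $E_6$, $E_7$, $E_8$ in characteristic $p$ are given by the rows of Table~\ref{tab:E} whose label does not contain $p$. Their numbers are those in \eqref{eq:numbers}.\qed
\end{corollary}

\section{Gradings in characteristic $2$ up to isomorphism}\label{s:char2}

In this section $p=2$. We will use the following consequence of Steinberg's connectedness theorem \cite[II.5.1]{SS}: in a connected reductive group with simply connected derived group, two commuting semisimple elements lie in a common maximal torus.

\subsection{Type $D_4$}

Let $\Phi$ be the root system of type $D_4$ and let $\Lambda=\ZZ\Phi$. Denote by $\Gamma_0$ the $\Lambda$-grading on $\cL$ given by the Chevalley basis. It has $24$ components of dimension $1$ and an identity component of dimension $2$.

\begin{theorem}\label{th:D4}
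Let $\cL$ be the simple Lie algebra of type $D_4$ over an algebraically closed field of characteristic $2$.
\begin{enumerate}
\item Up to equivalence, $\cL$ has exactly two fine gradings: $\Gamma_0$, and a grading $\Gamma_1$ with universal group $\ZZ_3^3$, which has zero identity component and $26$ components of dimension $1$.
\item Every $G$-grading on $\cL$ is isomorphic either to ${}^\alpha\Gamma_0$ for a homomorphism $\alpha\colon\Lambda\to G$, or to ${}^\beta\Gamma_1$ for an injective homomorphism $\beta\colon\ZZ_3^3\to G$, but not both.
\item ${}^\alpha\Gamma_0\cong{}^{\alpha'}\Gamma_0$ if and only if $\alpha'\in\alpha\circ\Aut(\Phi)$, and ${}^\beta\Gamma_1\cong{}^{\beta'}\Gamma_1$ if and only if $\beta'\in\beta\circ\mathrm{SL}_3(3)$.
\end{enumerate}
In particular, each subgroup of $G$ isomorphic to $\ZZ_3^3$ contributes two isomorphism classes of the second kind.
\end{theorem}

\begin{proof}
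Here $X^*=F_4$, so Theorem~\ref{th:fine} gives two fine gradings, with universal groups $\ZZ^4$ and $\ZZ_3^3$. The first is defined by a maximal torus, so it is $\Gamma_0$. The Weyl group of the second is $\mathrm{SL}_3(3)$, which is transitive on the $26$ nonidentity elements of $\ZZ_3^3$. So all of them belong to the support. Since $\dim\cL=26$, this proves (1).

Every $G$-grading is induced from $\Gamma_0$ or $\Gamma_1$, up to isomorphism. If $\beta$ is not injective, then the image of $\eta_{{}^\beta\Gamma_1}$ is generated by at most two elements of order $3$. The group $F_4$ is simply connected, so this image lies in a maximal torus, and ${}^\beta\Gamma_1$ is isomorphic to some ${}^\alpha\Gamma_0$. If $\beta$ is injective, the image is a finite maximal diagonalizable subgroupscheme, so it lies in no torus. This proves (2).

Two homomorphisms into a maximal torus are conjugate if and only if they are conjugate under its normalizer \cite[Proposition 4.22]{EKmon}. The normalizer acts on $\Lambda$ through the Weyl group of $F_4$, of order $1152$, and preserves the support $\Phi\cup\{0\}$ of $\Gamma_0$. As $|\Aut(\Phi)|=1152$, we get the first claim in (3). If ${}^\beta\Gamma_1\cong{}^{\beta'}\Gamma_1$, then comparing supports shows that $\beta'=\beta\circ w$ for some $w\in\Aut(\ZZ_3^3)$. The second claim now follows from the definition of $W(\Gamma_1)$.
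\end{proof}

\subsection{Types $E_6$, $E_7$ and $E_8$}

A grading $\Gamma$ with universal group $U$ is \emph{almost fine} if the maximal torus of $\eta_\Gamma(U^D)$ is a maximal torus of $\AAut^U(\cL)$. By \cite[\S 4]{EK23}, the classification of $G$-gradings up to isomorphism is determined by the almost fine gradings and their Weyl groups. In characteristic $2$ we can list these gradings.

\begin{proposition}\label{pr:almost}
Let $p=2$. For types $E_7$ and $E_8$, every almost fine grading is fine. For type $E_6$ there is, up to equivalence, exactly one almost fine grading that is not fine, and its universal group is $\ZZ_3^3$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be almost fine but not fine. By Lemma~\ref{lm:smooth}, $Q=\eta_\Gamma(U^D)$ is smooth. It is properly contained in a maximal diagonalizable group $M$ with $M^\circ=Q^\circ$. Then $M^\circ$ is not a maximal torus of $\Aut(\cL)$, but it is a maximal torus of the centralizer of $Q$. Hence $Q$ lies in no torus. We go through the possibilities for $M$ in Corollary~\ref{cor:E}, noting that $M$ is inner because $|M/M^\circ|$ is odd.

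If $M/M^\circ\cong\ZZ_3^2$, then $Q$ is generated by $Q^\circ$ and one semisimple element of the connected centralizer of $Q^\circ$. So $Q$ lies in a torus, a contradiction.

If $M/M^\circ$ is $\ZZ_3^3$ or $\ZZ_5^3$, then $Q$ is generated by $Q^\circ$ and two semisimple elements, and the type is $E_7$ or $E_8$. The map from the simply connected cover is then bijective on $\FF$-points. In that cover, the centralizer of a torus has simply connected derived group. Again $Q$ lies in a torus, a contradiction.

There remain $M\cong\ZZ_3^5$ for $E_8$ and $M\cong\ZZ_3^4$ for $E_6$. Here the centralizer of $Q$ is smooth, reductive \cite[\S 3]{EK23} and of rank $0$. Hence $\Der(\cL)_e=0$, and $\lambda(\Gamma)$ has zero identity component by \eqref{eq:dimensions}. For $E_8$ this is impossible, because every nonidentity element of $\ZZ_3^5$ belongs to the support of the fine $\ZZ_3^5$-grading on $\frg$ (see e.g.\ the proof of \cite[Proposition 6.2(f)]{ORS}).

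For $E_6$, the group $A^\circ$ has exactly two conjugacy classes of elementary abelian $3$-subgroups with finite centralizer, of orders $3^4$ and $3^3$ (\cite[Theorem 8.10]{AGMV}; see also \cite[Theorem 2]{DV}). By Theorem~\ref{th:lifting}, this leaves one possibility for $\Gamma$. Conversely, the subgroup of order $3^3$ corresponds to a grading on $\cL$ with $\Der(\cL)_e=0$, which is therefore almost fine. It has at most $26$ components, whereas the fine $\ZZ_3^4$-grading has $74$, by \eqref{eq:dimensions} and \cite[Theorem 1]{DV} (here $\cL\cong\Der(\cL)$). So it is not fine.
\end{proof}

By Theorem~\ref{th:lifting}, the Weyl groups of all these gradings are the same as in characteristic $0$, for which see \cite{Yu,AGMV}.

\section{Type III gradings over arbitrary fields}\label{s:fields}

Now let $\FF$ be \emph{any field of characteristic different from $2$ and $3$}, with separable closure $\FF_s$ and algebraic closure $\overline\FF$. Fix a primitive cube root of unity $\omega\in\FF_s$.

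A $G$-grading on a Lie algebra of type $D_4$ over $\FF$ has Type III if, over $\overline\FF$, the image of $G^D$ in $\Aut(\Dyn)$ has order $3$. This image is then $H^D$ for a subgroup $H\subset G$ of order $3$, called the \emph{distinguished subgroup}. We fix $H$ and a generator $h$ of $H$.

\subsection{The classification over $\overline\FF$}

We recall what we need from \cite{EK15}, working over $\overline\FF$. Let $\LL=\overline\FF[\xi]/(\xi^3-a)$ with $a\ne0$, graded by $\deg\xi=h$, and let $\rho$ be the automorphism $\xi\mapsto\omega\xi$. Let $(\cS,\star,n)$ be a $G$-graded para-Cayley or Okubo algebra. Then $V=\cS\otimes\LL$ is a graded cyclic composition algebra, with the $\LL$-valued extension of $n$ and the product
\[
(x\otimes\ell)*(y\otimes\ell')=(x\star y)\otimes\rho(\ell)\rho^2(\ell').
\]
The Lie algebra $\Der_\LL(V)$ of $\LL$-linear derivations of $(V,*,n)$ has type $D_4$ and inherits a Type III grading. Put $r=\dim V_e$. For $\gamma=(g_1,g_2,g_3)$ with $g_1g_2g_3=e$, let $\cC(\gamma)$ be the split Cayley algebra whose standard basis is homogeneous, with $\deg e_i=e$, $\deg u_i=g_i$ and $\deg v_i=g_i^{-1}$. The following facts are Theorems 13 and 20 of \cite{EK15} and parts of the proof of the latter.

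\begin{enumerate}
\item[(T1)] The graded isomorphisms $\Der_\LL(V)\to\Der_\LL(V')$ correspond bijectively to the graded isomorphisms from $V$ or its opposite onto $V'$. These are semilinear over $\LL$, and the two cases are distinguished by whether or not the accompanying automorphism of $\LL$ commutes with $\rho$.

\item[(T2)] The isomorphism classes of Type III gradings with distinguished subgroup $H$ are as follows.
\begin{itemize}
\item $r=8$: two classes, from the trivially graded para-Cayley and Okubo algebras.
\item $r=4$: one class for each set $\{g,g^{-1}\}\subset G\setminus H$, from $\cC(e,g,g^{-1})$.
\item $r=2$: one class, from $\cC(\gamma)$, for each class of triples $\gamma$ with entries in $G\setminus H$. Triples are identified under permutations, $\gamma\mapsto\gamma^{-1}$ and $\gamma\mapsto\gamma h$ (entrywise).
\item $r=1$: one class for each subgroup $K\cong\ZZ_2^3$, from the Cayley algebra graded with support $K$.
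\item $r=0$: two classes for each subgroup $P\cong\ZZ_3^3$ containing $H$. For any fixed complement $K$ of $H$ in $P$, they come from the two gradings on the Okubo algebra with support $K\setminus\{e\}$.
\end{itemize}

\item[(T3)] If $r=2$ or $4$, each para-unit $\varepsilon$ of $V_e$ determines a graded para-Cayley subalgebra
\[
\cC_\varepsilon=\{v\in V\mid v*\varepsilon=n(v,\varepsilon)\varepsilon-v\}.
\]
If $V$ comes from $\cC(\gamma)$, then $\cC_{1\otimes1}=\cS\otimes1$. For $r=4$ there is no other para-unit. For $r=2$ there are two others, and their subalgebras are graded as $\cC(\gamma h)$ and $\cC(\gamma h^{-1})$. Also, $\cC(\gamma)\cong\cC(\gamma')$ if and only if $\gamma'$ is a permutation of $\gamma$ or of $\gamma^{-1}$.
\end{enumerate}

We call a class of triples \emph{Klein} if it contains a triple of elements of order $2$, and \emph{cyclic} if it contains a triple $(g,gh,gh^2)$, in which case $g$ has order $3$. These two cases exclude each other. All other classes will be called \emph{ordinary}. We fix a representative $\gamma$ of each class, of the indicated form in the Klein and cyclic cases. We also fix a complement $K$ of $H$ in each $P$, and a basis of each group $K$ occurring in (T2).

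\subsection{Construction of Type III gradings}

Let $a\in\FF^\times$, and let $\cB$ be a $G$-graded $\FF$-algebra that is either a Cayley algebra or a central simple associative algebra of degree $3$. In the first case, let $\cS=\cB\otimes\FF_s$ with the para-Cayley product. In the second, let $\cS$ be the space of elements of reduced trace $0$ in $\cB\otimes\FF_s$, with the Okubo product
\[
x\star y=\tfrac{1-\omega}{3}\,xy+\tfrac{1-\omega^2}{3}\,yx-\tfrac13\,\mathrm{Trd}(xy)1.
\]
In both cases, $\cS$ and $\cB\otimes\FF_s$ have the same automorphism group scheme (see \cite[\S 34]{KMRT} and \cite[\S 4.6]{EKmon}). Form $\LL=\FF_s[\xi]/(\xi^3-a)$ and $V=\cS\otimes\LL$ as above.

Let $\sigma\in\mathrm{Gal}(\FF_s/\FF)$ act on $V$ through the scalars, fixing $\cB$ and $\xi$. If $\cB$ is a Cayley algebra and $\sigma(\omega)=\omega^2$, compose this map with the standard involution of $\cB$. We obtain a semilinear, degree-preserving Galois action. If $\sigma(\omega)=\omega$, then $\sigma$ preserves $*$. Otherwise $\sigma$ reverses $\star$ and interchanges $\rho$ and $\rho^2$, so it reverses $*$. In either case it normalizes $\Der_\LL(V)$. We define
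\[
\cL(\cB,a)=\Der_\LL(V)^{\mathrm{Gal}(\FF_s/\FF)}.
\]
This is a Lie algebra of type $D_4$ over $\FF$ with a Type III grading. The action of $\bmu_3$ on $\LL$ by $\xi\mapsto\zeta\xi$ and the action of the automorphisms of $\cB$ on $\cS$ are compatible with the Galois action. So they give a homomorphism of group schemes over $\FF$,
\begin{equation}\label{eq:stabilizer}
\AAut^G(\cB)\times\bmu_3\to\AAut^G\bigl(\cL(\cB,a)\bigr).
\end{equation}

Table~\ref{tab:B} lists the graded algebras $\cB$ that we will use. There $\CD$ denotes iterated Cayley--Dickson doubling, and the successive doubling elements have as degrees $g$, or $g_1,g_2$, or the basis of $K$. The cyclic algebra $(\mathcal E,\tau,b)$ is generated by a cubic Galois algebra $\mathcal E$ of degree $e$, with Galois group $\langle\tau\rangle$, and an element $u$ of degree $g$, subject to $u^3=b$ and $uzu^{-1}=\tau(z)$ for $z\in\mathcal E$. The symbol algebra $(b_1,b_2)_\zeta$ has generators $x_1,x_2$, whose degrees are the basis of $K$, and relations $x_i^3=b_i$, $x_2x_1=\zeta x_1x_2$.

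\begin{table}[ht]
\caption{The graded algebras $\cB$. Algebras in the last column are taken up to isomorphism.}\label{tab:B}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l}
$r$ & datum in $G$ & $\cB$ & parameters\\ \hline
$8$ & & Cayley, trivial grading & $\cB$\\
$8$ & & degree $3$, trivial grading & $\cB$\\
$4$ & $\{g,g^{-1}\}$, $g^2\ne e$ & $\cC(e,g,g^{-1})$ & none\\
$4$ & $g$ of order $2$ & $\CD(\mathcal Q,b)$, $\mathcal Q$ quaternion & $\mathcal Q$; $b\in\FF^\times/n(\mathcal Q^\times)$\\
$2$ & $\gamma$ ordinary & $\cC(\gamma)$ & none\\
$2$ & $\gamma$ Klein & $\CD(\mathcal K,b_1,b_2)$, $\mathcal K$ quadratic \'etale & $\mathcal K$; $b_i\in\FF^\times/n(\mathcal K^\times)$\\
$2$ & $\gamma$ cyclic & $(\mathcal E,\tau,b)$ & $(\mathcal E,\tau)$; $b\in\FF^\times/N(\mathcal E^\times)$\\
$1$ & $K$ & $\CD(\FF,b_1,b_2,b_3)$ & $b_i\in\FF^\times/(\FF^\times)^2$\\
$0$ & $P$ & $(b_1,b_2)_\zeta$, $\zeta\in\FF\cap\{\omega,\omega^2\}$ & $\zeta$; $b_i\in\FF^\times/(\FF^\times)^3$
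\end{tabular}
\end{table}

For cyclic $\gamma$ the table uses an Okubo model, rather than the para-Cayley model of (T2). This choice is made so that the next result holds in every row.

\begin{lemma}\label{lm:stabilizer}
Over $\overline\FF$, the algebras in Table~\ref{tab:B} give each class in \textup{(T2)} exactly once. For every $\cB$ in the table, \eqref{eq:stabilizer} is an isomorphism.
\end{lemma}

\begin{proof}
We may assume $\FF=\overline\FF$. The first assertion needs proof only for the cyclic row. There $r=2$ and the support of $V$ is $\langle g\rangle H$. The corresponding triple has entries in $gH\cup g^{-1}H$ and product $e$, so it is in the class of $(g,g,g)$ or of $(g,gh,gh^2)$. For the former, the subalgebra $\bigoplus_{k\in\langle g\rangle}V_k$ is para-Cayley, whereas for our $V$ it is an Okubo algebra. By (T1), we are in the latter class.

Both sides of \eqref{eq:stabilizer} are smooth by (S2). The map is injective on points by (T1). It is injective on Lie algebras because $d\in\Der(\cS)$ acts as $\mathrm{ad}(d\otimes1)$ and $\Der_\LL(V)$ has trivial center. So it remains to prove surjectivity on points.

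A graded automorphism of $\LL$ has the form $\xi\mapsto\zeta\xi$, so it commutes with $\rho$. By (T1), any graded automorphism of $\Der_\LL(V)$ therefore comes from a graded automorphism $\varphi$ of $V$, semilinear with respect to some $\zeta\in\bmu_3(\FF)$. It suffices to show that $\varphi$ preserves $\cS\otimes1$, for then $\varphi$ is the image of the pair $(\varphi|_\cS,\zeta)$.

In all rows except the two with no parameters, the support of $\cB$ is a subgroup $K'$ with $K'\cap H=\{e\}$. Then $\cS\otimes1=\bigoplus_{k\in K'}V_k$ is preserved. In the two remaining rows, by (T3), it is enough to show that $\varphi$ fixes the para-unit $1\otimes1$. For $r=4$ this is clear.

Let $\gamma$ be ordinary and suppose that $\varphi$ moves $1\otimes1$. By (T3), for some $j=\pm1$, the triple $\gamma h^j$ is a permutation of $\gamma$ or of $\gamma^{-1}$. In the first case the entries of $\gamma$ form a coset of $H$, so $\gamma$ is cyclic. In the second case, put $\gamma'=\gamma h^{-j}$. Then $(\gamma')^{-1}=\gamma^{-1}h^j$ is a permutation of $\gamma h^{2j}=\gamma'$. If an entry of $\gamma'$ differed from its inverse, then that inverse would be a second entry and the third would be $e$, which is excluded. So all entries of $\gamma'$ have order $2$, and the class is Klein. Both cases contradict the hypothesis on $\gamma$.
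\end{proof}

\subsection{Classification up to isomorphism}

\begin{theorem}\label{th:fields}
Let $\FF$ be a field of characteristic different from $2$ and $3$. Every Lie algebra of type $D_4$ over $\FF$ with a Type III $G$-grading whose distinguished subgroup is $H$ is isomorphic, as a graded algebra, to $\cL(\cB,a)$ for some $\cB$ in Table~\ref{tab:B} and some $a\in\FF^\times$.

Two such graded algebras $\cL(\cB,a)$ and $\cL(\cB',a')$ are isomorphic if and only if $a'\in a(\FF^\times)^3$ and the algebras $\cB$ and $\cB'$ belong to the same row and have the same datum in $G$ and the same parameters. In particular, the case $r=0$ occurs only if $\omega\in\FF$.
\end{theorem}

\begin{proof}
We determine the $\FF$-forms of each class in (T2). Suppose first that $r=0$ and $\omega\notin\FF$. Let $\sigma$ be an $\FF$-automorphism of $\overline\FF$ with $\sigma(\omega)=\omega^2$. Acting on the scalars and fixing $x_1$, $x_2$ and $\xi$, it gives a $\sigma$-semilinear graded anti-isomorphism between the algebras $V$ built from $(1,1)_\omega$ and from $(1,1)_{\omega^2}$, with $a=1$. So $\sigma$ interchanges the two classes attached to $P$, and neither has an $\FF$-form.

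In every other case, the class is represented by $\cL(\cB_0,1)$ for some $\FF$-algebra $\cB_0$ in the table. Its graded $\FF$-forms are classified by the Galois cohomology set $\mathrm{H}^1$ of the smooth group $\AAut^G(\cL(\cB_0,1))$ (see \cite[\S 29]{KMRT}). By Lemma~\ref{lm:stabilizer}, this set is
\[
\mathrm{H}^1\bigl(\FF,\AAut^G(\cB_0)\bigr)\times\mathrm{H}^1(\FF,\bmu_3).
\]
The first factor classifies the graded $\FF$-forms $\cB$ of $\cB_0$. The second is $\FF^\times/(\FF^\times)^3$ and classifies the graded algebras $\FF[\xi]/(\xi^3-a)$. Twisting the Galois action on $V$ by a pair of cocycles gives the Galois action attached to the twisted pair $(\cB,a)$. Hence the bijection is $(\cB,a)\mapsto\cL(\cB,a)$.

It remains to check that the graded forms of $\cB_0$ are classified by the stated parameters. (For Cayley algebras this is also in \cite[\S 3]{EK18}.) There is nothing to prove for $r=8$.

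Consider the two rows without parameters. For $r=4$, the grading has the same components as a $\ZZ$-grading, and $\AAut^G(\cB_0)$ is a Levi subgroup $\mathbf{GL}_2$ of the split group $G_2$. For ordinary $\gamma$, the argument in Lemma~\ref{lm:stabilizer} shows that $\gamma$ is not a permutation of $\gamma^{-1}$, so graded automorphisms fix $e_1$ and $e_2$. They are then given by the graded transformations of determinant $1$ of the span of the $u_i$, which form $\mathbf{SL}_3$, $\mathbf{GL}_2$ or a split torus. All these groups have trivial $\mathrm{H}^1$.

In the other rows, each component of a form $\cB$ indexed by the support contains an invertible element, unique up to a factor in $\cB_e^\times$. For Cayley algebras this holds because the components are mutually orthogonal, hence nondegenerate. For associative algebras it holds because they are invertible modules over the \'etale algebra $\cB_e$. Choosing such elements in the degrees of the fixed generators gives the presentation in the table. A different choice leaves $\tau$ and $\zeta$ unchanged and multiplies each of $b$, $b_i$ by an arbitrary element of the subgroup indicated in the last column.
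\end{proof}

For algebraically closed $\FF$, Theorem~\ref{th:fields} reduces to \cite[Theorem 20]{EK15}, on which its proof relies. The case of a real closed field was obtained in \cite{EK18} by means of twisted compositions.

\end{document}
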